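\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Hermite functions and the triple product]{Small-time asymptotics for subelliptic Hermite functions via Jacobi's triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Campbell and Melcher that the rescaled logarithmic derivatives of the subelliptic heat kernels on $SU(2)$ and the CR spheres tend to those of the Heisenberg kernel. Jacobi's triple product reduces the analysis to one Riemann sum for a monotone function, and Cauchy's estimates then handle all derivatives in all dimensions at once. The argument also bounds the error by $O(t)$.
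\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A derivative of the Gaussian, divided by the Gaussian itself, is a Hermite polynomial. The same quotient can be formed from any positive heat kernel, and is then called a Hermite function. Its small-time behavior tests, at every order of differentiation, how closely the underlying space resembles its tangent model.

Mitchell \cite{Mitchell} proved that rescaled Hermite functions on a compact Lie group tend to Hermite polynomials. In \cite{CM}, Campbell and Melcher obtained the subelliptic counterpart on $SU(2)$ and on the CR spheres $\mathbb{S}^{2d+1}$, where the tangent model is a Heisenberg group. The purpose of this note is to derive both of their theorems from a single elementary estimate, in which neither the dimension nor any derivative appears.

\subsection{Statement of Results}

We largely keep the notation of \cite{CM}, and start with the limiting space.

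\begin{notation}
The Heisenberg group $\mathbb{H}^{2d+1}$ is $\mathbb{C}^d\times\mathbb{R}$, with coordinates $w_j=y_j+ix_j$ and $z$, and with left-invariant vector fields
\[ \tilde{\mathcal{X}}_j=\partial_{x_j}-y_j\partial_z,\qquad
\tilde{\mathcal{Y}}_j=\partial_{y_j}+x_j\partial_z,\qquad
\mathcal{Z}_0=\partial_z. \]
For $j=1,\ldots,d$ we put
\[ \mathcal{Z}_j:=\tfrac12(\tilde{\mathcal{Y}}_j-i\tilde{\mathcal{X}}_j)
=\partial_{w_j}+\tfrac{i}{2}\overline{w}_j\partial_z. \]
The kernel of $e^{t\mathcal{L}}$ issued from the origin, where $\mathcal{L}=\sum_j(\tilde{\mathcal{X}}_j^2+\tilde{\mathcal{Y}}_j^2)$, is written $h_{t,d}$. The dilations are $D_t(w,z):=(\sqrt{t}w,tz)$.
\end{notation}

\subsubsection{The Lie group case}

Let $\tilde X,\tilde Y,\tilde Z$ be the left-invariant vector fields on $SU(2)$ generated by
\[ X=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
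Z=\begin{pmatrix}i&0\\0&-i\end{pmatrix}, \]
and let $p_t$ be the heat kernel of $\tilde X^2+\tilde Y^2$ issued from the identity. On $SU(2)$, the cylindrical coordinates $(r,\theta,z)$ designate the matrix with first row $(e^{iz}\cos r,\,e^{i(\theta-z)}\sin r)$. On $\mathbb{H}^3$ they designate $(x,y,z)=(r\cos\theta,r\sin\theta,z)$.

For $\xi=\xi_1\otimes\cdots\otimes\xi_k$ with each $\xi_i\in\{X,Y,Z\}$, write $\tilde\xi=\tilde\xi_1\cdots\tilde\xi_k$, and let $|\xi|$ be the number of factors, with each $Z$ counted twice. Replacing $\tilde X,\tilde Y,\tilde Z$ by $\tilde{\mathcal{X}}_1,\tilde{\mathcal{Y}}_1,\mathcal{Z}_0$ turns $\tilde\xi$ into an operator $\widetilde{\beta(\xi)}$ on $\mathbb{H}^3$. The Hermite functions of the two groups are
\[ K_\xi(t,\cdot):=\frac{\tilde\xi p_t}{p_t}
\qquad\text{and}\qquad
H_{\beta(\xi)}(t,\cdot):=\frac{\widetilde{\beta(\xi)}h_{t,1}}{h_{t,1}}. \]

\begin{theorem}
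\label{t.main}
For every such $\xi$, as $t\downarrow0$,
\[ t^{|\xi|/2}K_\xi(t,(\sqrt{t}r,\theta,tz))=H_{\beta(\xi)}(1,(r,\theta,z))+O(t) \]
uniformly for $(r,\theta,z)$ in any compact subset of $[0,\infty)\times[0,2\pi]\times\mathbb{R}$.
\end{theorem}

\subsubsection{The CR sphere}

On the unit sphere $\mathbb{S}^{2d+1}\subset\mathbb{C}^{d+1}$, $d\ge1$, consider the vector fields
\[ T_0:=i(\mathcal{S}-\overline{\mathcal{S}}),\qquad
T_j:=\partial_{z_j}-\overline{z}_j\mathcal{S}\quad(1\le j\le d+1), \]
where $\mathcal{S}:=\sum_{j=1}^{d+1}z_j\partial_{z_j}$. Let $p_{t,d}$ be the heat kernel of the subLaplacian
\[ L:=2\sum_{j=1}^{d+1}(T_j\overline{T}_j+\overline{T}_jT_j), \]
issued from $(0,\ldots,0,1)$ and taken with respect to surface measure. We use the coordinates $w_j=z_j/z_{d+1}$ and $z=\arg z_{d+1}$. That is, functions and vector fields are pulled back to $\mathbb{C}^d\times\mathbb{R}$ by the local diffeomorphism
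\[ (w,z)\mapsto\frac{e^{iz}}{\sqrt{1+|w|^2}}\,(w_1,\ldots,w_d,1). \]
For $\kappa\in\{0,1,\ldots,d\}^k$, set $T_\kappa=T_{\kappa_1}\cdots T_{\kappa_k}$ and $\mathcal{Z}_\kappa=\mathcal{Z}_{\kappa_1}\cdots\mathcal{Z}_{\kappa_k}$, and let $|\kappa|$ be the number of entries, with each $0$ counted twice.

\begin{theorem}
\label{t.sphere}
For every $d\ge1$ and every such $\kappa$, as $t\downarrow0$,
\[ t^{|\kappa|/2}\frac{(T_\kappa p_{t,d})(\sqrt{t}w,tz)}{p_{t,d}(\sqrt{t}w,tz)}
=\frac{(\mathcal{Z}_\kappa h_{1,d})(w,z)}{h_{1,d}(w,z)}+O(t) \]
uniformly for $(w,z)$ in any compact subset of $\mathbb{C}^d\times\mathbb{R}$.
\end{theorem}

With $o(1)$ in place of $O(t)$, these are the two main theorems of \cite{CM}. The range of $w$ is written there as $\mathbb{CP}^d$, which must be read as the affine chart on which the $w_j$ are defined; see Remark \ref{r.chart}.

\subsection{Discussion}

Like the proof in \cite{CM}, ours starts from exact formulas. Those of Baudoin and Bonnefont \cite{BB} and Baudoin and Wang \cite{BW} express the subelliptic kernel as an integral of the Riemannian kernel, which is in turn a derivative of a theta function. That of Gaveau \cite{Gaveau} and Hulanicki \cite{Hulanicki} gives the Heisenberg kernel. Convergence of the undifferentiated kernel on $SU(2)$ was proved in \cite[Proposition 3.13]{BB}. The rescaling of vector fields, which is the last and routine step below, is also an idea taken from \cite{BB,CM}. We use no estimate or limit theorem from these papers.

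The difference lies in the treatment of the theta function. In \cite{CM} it is written as a sum of Gaussians. This leads to a leading term and a remainder involving $\arccos$ on one part of the domain of integration, and another such pair involving $\operatorname{arccosh}$ on the other. Derivatives of every order of these four functions are estimated and then combined by Fa\`a di Bruno's formula, with further arguments for the vertical derivatives and for $d>1$. We write the theta function as a product of linear factors instead. The required limit is then of the same kind as $(1+u/n)^n\to e^u$. Its proof needs no division into cases and works for complex $u$, so the derivatives require no further analysis. Estimating a quotient of theta functions through Jacobi's product is a familiar device (see \cite[Section 2.6]{HNW} for a recent use), but we have not seen it applied to this problem.

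Another route is provided by Colin de Verdi\`ere, Hillairet, and Tr\'elat \cite[Theorem A]{CHT}. They expand the rescaled heat kernel of a general H\"ormander operator in the $C^\infty$ topology, and the limits above can be deduced from the leading term. That term is obtained from the Trotter--Kato theorem, subelliptic estimates uniform in a parameter, and a localization principle for heat kernels. Our argument is limited to spheres, but needs none of this machinery. Beyond the kernel formulas, it rests on two classical theta identities and Cauchy's estimates.

\section{Analysis of the heat kernel and its derivatives}

For $t>0$, define an entire function of $\zeta$ by
\begin{equation}
\label{e.product}
\Theta_t(\zeta):=\prod_{n=1}^\infty(1-e^{-2nt})\left(1+2\zeta e^{-(2n-1)t}+e^{-2(2n-1)t}\right).
\end{equation}
Jacobi's triple product and the Poisson summation formula \cite[\S\S21.3, 21.42, 21.51]{WW} state, respectively, that for $\delta\in\mathbb{C}$
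\begin{equation}
\label{e.jacobi}
\Theta_t(\cos\delta)=\sum_{k\in\mathbb{Z}}e^{-k^2t+ik\delta}
=\sqrt{\frac{\pi}{t}}\sum_{k\in\mathbb{Z}}e^{-(\delta+2\pi k)^2/4t}.
\end{equation}
Thus $\Theta_t(\cos\delta)/2\pi$ is the heat kernel of the circle. The Riemannian heat kernel $q_{t,d}(\cos\delta)$ of $\mathbb{S}^{2d+1}$ is obtained from it by applying $e^{d^2t}(-\frac{1}{2\pi\sin\delta}\partial_\delta)^d$; see \cite[Section 3.1]{BW}. In other words, $q_{t,d}=e^{d^2t}(2\pi)^{-d-1}\Theta_t^{(d)}$. The integral representation \cite[Proposition 3.2]{BW} therefore reads, for $w\in\mathbb{C}^d$ and $|z|\le\pi$,
\begin{equation}
\label{e.BW}
p_{t,d}(w,z)=\frac{e^{d^2t}}{(2\pi)^{d+1}\sqrt{4\pi t}}\int_{\mathbb{R}}e^{-(\lambda+iz)^2/4t}\,
\Theta_t^{(d)}\!\left(\frac{\cosh\lambda}{\sqrt{1+|w|^2}}\right)d\lambda.
\end{equation}
The Heisenberg kernel \cite{Gaveau,Hulanicki} is $h_{t,d}=t^{-d-1}h_{1,d}\circ D_{1/t}$, where
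\begin{equation}
\label{e.gaveau}
h_{1,d}(w,z)=\frac{1}{(4\pi)^{d+1}}\int_{\mathbb{R}}e^{-i\lambda z/2}
\left(\frac{\lambda}{\sinh\lambda}\right)^de^{-\frac14|w|^2\lambda\coth\lambda}\,d\lambda.
\end{equation}

\subsection{An estimate for the theta function}

\begin{notation}
For $u\in\mathbb{C}$, $\lambda\in\mathbb{R}$, and $t>0$, let
\[ M_t(u,\lambda):=\sqrt{\frac{t}{\pi}}\,e^{-\lambda^2/4t}\,\Theta_t\big((1+tu)\cosh\lambda\big),
\qquad M_0(u,\lambda):=e^{uA(\lambda)}, \]
where $A(\lambda):=\frac12\lambda\coth\lambda$ and $A(0):=\frac12$. Note that $0<A(\lambda)\le\frac12(1+|\lambda|)$.
\end{notation}

\begin{lemma}
\label{l.theta}
Let $R\ge1$ and $0<t\le1/(2R)$. For all $\lambda\in\mathbb{R}$ and all complex $u$ with $|u|\le R$,
\[ M_t(u,\lambda)=M_0(u,\lambda)\,e^{E}
\quad\text{for some $E\in\mathbb{C}$ with}\quad |E|\le3R^2t(1+|\lambda|). \]
\end{lemma}

\begin{proof}
The $n$th factor in \eqref{e.product} is a constant multiple of $\zeta+\cosh((2n-1)t)$. Hence
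\begin{equation}
\label{e.ratio}
M_t(u,\lambda)=M_t(0,\lambda)\prod_{n=1}^\infty(1+a_nu),
\end{equation}
where
\[ a_n:=tf((2n-1)t),\qquad f(s):=\frac{\cosh\lambda}{\cosh\lambda+\cosh s}. \]
Taking $\delta=i\lambda$ in \eqref{e.jacobi} and using $e^{-s}\le1/s$ for $s>0$, we get
\[ |M_t(0,\lambda)-1|\le2\sum_{k=1}^\infty e^{-\pi^2k^2/t}\le\frac t3, \]
so $|\log M_t(0,\lambda)|\le t$.

The function $f$ decreases on $[0,\infty)$ and takes values in $(0,1)$. Moreover,
\[ \int_0^\infty f(s)\,ds=\coth\lambda\left[\log\frac{e^s+e^{-\lambda}}{e^s+e^{\lambda}}\right]_{s=0}^{\infty}=2A(\lambda), \]
the case $\lambda=0$ following by continuity. Both $a_n$ and $\frac12\int_{(2n-2)t}^{2nt}f$ lie between $tf(2nt)$ and $tf((2n-2)t)$. The gaps between these bounds telescope, so
\[ \Big|\sum_n a_n-A(\lambda)\Big|\le t,
\qquad\text{and hence}\qquad
\sum_n a_n^2\le t\sum_n a_n\le t(1+|\lambda|). \]
Finally, $|a_nu|\le\frac12$, and $|\log(1+v)-v|\le|v|^2$ for complex $v$ with $|v|\le\frac12$. Therefore
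\[ \Big|\sum_n\log(1+a_nu)-uA(\lambda)\Big|\le Rt+R^2t(1+|\lambda|). \]
Inserting these bounds in \eqref{e.ratio} gives the claim.
\end{proof}

\subsection{Convergence of the rescaled kernel}

\begin{prop}
\label{p.kernel}
Let $P_t:=t^{d+1}p_{t,d}\circ D_t$. For every partial derivative $\partial^\alpha$ of order $\ge0$ in the real coordinates of $\mathbb{C}^d\times\mathbb{R}$,
\[ \partial^\alpha P_t=\partial^\alpha h_{1,d}+O(t) \]
as $t\downarrow0$, uniformly on compact sets.
\end{prop}

\begin{proof}
Fix a compact set $K\subset\mathbb{C}^d\times\mathbb{R}$, and choose $R\ge1$ with $|w|^2\le R$ on $K$. For $0\le t\le1/(12R^2)$, consider
\[ \Phi_t(u,z):=\frac{1}{2(2\pi)^{d+1}}\int_{\mathbb{R}}e^{-i\lambda z/2}M_t(u,\lambda)\,\frac{d\lambda}{\cosh^d\lambda} \]
on the domain
\[ \Omega:=\{(u,z)\in\mathbb{C}^2:|u|<R,\ \operatorname{Re}u<\tfrac12,\ |\operatorname{Im}z|<\tfrac12\}. \]
On $\Omega$ we have $|e^{-i\lambda z/2}M_0|\le e^{(1+|\lambda|)/2}$. Lemma \ref{l.theta} and the inequality $|e^E-1|\le|E|e^{|E|}$ then give
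\[ |e^{-i\lambda z/2}(M_t-M_0)|\le3R^2t\,(1+|\lambda|)\,e^{3(1+|\lambda|)/4}. \]
Both bounds are integrable against $(\cosh\lambda)^{-d}\le2e^{-|\lambda|}$. It follows that $\Phi_t$ is holomorphic on $\Omega$, that it may be differentiated under the integral sign, and that $\sup_\Omega|\Phi_t-\Phi_0|=O(t)$. By Cauchy's estimates, every derivative of $\Phi_t-\Phi_0$ is $O(t)$ uniformly on compact subsets of $\Omega$.

Now put
\[ u_t(w):=-\frac{|w|^2}{1+t|w|^2+\sqrt{1+t|w|^2}},
\qquad\text{so that}\qquad
1+tu_t(w)=\frac{1}{\sqrt{1+t|w|^2}}. \]
This function is smooth in $(t,w)$ up to $t=0$, with $u_0(w)=-|w|^2/2$. For $(w,z)\in K$ it takes values in $[-R/2,0]$, so $(u_t(w),z)$ stays in a fixed compact subset of $\Omega$. Each $u$-derivative of $M_t$ produces a factor $t\cosh\lambda$, and each $u$-derivative of $M_0$ a factor $A(\lambda)$. Thus, near $K$ and for small $t>0$, formulas \eqref{e.BW} and \eqref{e.gaveau} say exactly that
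\begin{align*}
P_t(w,z)&=e^{t(d^2+z^2/4)}\,(\partial_u^d\Phi_t)(u_t(w),z),\\
h_{1,d}(w,z)&=(\partial_u^d\Phi_0)(u_0(w),z).
\end{align*}
By the chain rule, replacing $\Phi_t$ with $\Phi_0$ in the first line changes each derivative by $O(t)$ on $K$. The resulting function is smooth in $(t,w,z)$ up to $t=0$, where it equals $h_{1,d}$. This proves the proposition.
\end{proof}

To pass to quotients we need the well-known fact that $h_{1,d}>0$, which is also visible from the last display. Indeed, $h_{1,d}$ is a real-analytic probability density, so it is positive almost everywhere. The same then holds for $h_{1/2,d}$, and so the group convolution $h_{1,d}=h_{1/2,d}*h_{1/2,d}$ is positive everywhere.

\begin{notation}
Let $V$ be a smooth complex vector field on $\mathbb{C}^d\times\mathbb{R}$, and let $m\in\{1,2\}$. Define $V^t$ for $t>0$ by
\[ V^t(\varphi\circ D_t)=t^{m/2}(V\varphi)\circ D_t. \]
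We say that $V$ has weight $m$ and limit $V^0$ if the coefficients of $V^t$ extend smoothly in $(t,w,z)$ to $t=0$, where they are those of $V^0$. For example, $\partial_z$ has weight $2$ and limit $\partial_z$.
\end{notation}

\begin{cor}
\label{c.quotient}
Suppose that $V_i$ has weight $m_i$ and limit $V_i^0$ for $i=1,\ldots,k$. Then, uniformly on compact subsets of $\mathbb{C}^d\times\mathbb{R}$,
\[ t^{(m_1+\cdots+m_k)/2}\,\frac{V_1\cdots V_k\,p_{t,d}}{p_{t,d}}\circ D_t
=\frac{V_1^0\cdots V_k^0\,h_{1,d}}{h_{1,d}}+O(t). \]
\end{cor}

\begin{proof}
The left side equals $(V_1^t\cdots V_k^tP_t)/P_t$. The coefficients of $V_1^t\cdots V_k^t$ are smooth up to $t=0$, so on compact sets they differ by $O(t)$ from those of $V_1^0\cdots V_k^0$. Now apply Proposition \ref{p.kernel} to the numerator and the denominator, and use $h_{1,d}>0$.
\end{proof}

It remains to write the vector fields of each theorem in the coordinates $(w,z)$.

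\section{Asymptotics of Hermite functions on $SU(2)$}

\begin{proof}[Proof of Theorem \ref{t.main}]
Identify the matrix with first row $(a,b)$ with the point $(z_1,z_2)=(i\overline{b},a)$ of $\mathbb{S}^3$. This sends the identity to $(0,1)$, and Haar measure to a multiple of surface measure. Right multiplication by $X$, $Y$, $Z$ takes $(a,b)$ to $(-b,a)$, $(ib,ia)$, $(ia,-ib)$, respectively. Hence, with $W:=\overline{z}_2\partial_{z_1}-\overline{z}_1\partial_{z_2}$,
\[ \tilde X=i(W-\overline{W}),\qquad \tilde Y=W+\overline{W},\qquad \tilde Z=T_0. \]
Since $T_1=z_2W$, $T_2=-z_1W$, and $W\overline{z}_j=0$, we have
\[ L=2(W\overline{W}+\overline{W}W)=\tilde X^2+\tilde Y^2. \]
So $p_t$ is a constant multiple of $p_{t,1}$, and the constant cancels in $K_\xi$.

For $w=z_1/z_2$ and $z=\arg z_2$ we find $Ww=z_2^{-2}$, $W\overline{w}=0$, and $Wz=i\overline{z}_1/(2z_2)$. With weight $1$, this gives
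\[ W^t=e^{-2itz}\left((1+t|w|^2)\,\partial_w+\tfrac i2\overline{w}\,\partial_z\right), \]
whose limit is $\mathcal{Z}_1$. Thus $\tilde X$ and $\tilde Y$ have weight $1$ and limits $i(\mathcal{Z}_1-\overline{\mathcal{Z}}_1)=\tilde{\mathcal{X}}_1$ and $\mathcal{Z}_1+\overline{\mathcal{Z}}_1=\tilde{\mathcal{Y}}_1$, while $\tilde Z=\partial_z$ has weight $2$ and limit $\mathcal{Z}_0$. By Corollary \ref{c.quotient},
\begin{equation}
\label{e.su2}
t^{|\xi|/2}K_\xi(t,D_t(w,z))=H_{\beta(\xi)}(1,(w,z))+O(t)
\end{equation}
uniformly on compact subsets of $\mathbb{C}\times\mathbb{R}$.

For bounded $r$ and small $t$, the point $(\sqrt{t}r,\theta,tz)$ of $SU(2)$ is $D_t(w_t,z)$, where
\[ w_t=ie^{-i\theta}\,\frac{\tan(\sqrt{t}r)}{\sqrt{t}}=ire^{-i\theta}+O(t) \]
uniformly in $r$ and $\theta$. The point $(r,\theta,z)$ of $\mathbb{H}^3$ is $(ire^{-i\theta},z)$. Since $H_{\beta(\xi)}(1,\cdot)$ is smooth, evaluating \eqref{e.su2} at $(w_t,z)$ proves the theorem, including at $r=0$.
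\end{proof}

\section{Asymptotics of Hermite functions on the CR sphere}

\begin{proof}[Proof of Theorem \ref{t.sphere}]
The field $\mathcal{S}$ annihilates $w_l=z_l/z_{d+1}$ and $\overline{w}_l$, and it sends $z=\arg z_{d+1}$ to $1/(2i)$. Hence $T_0=\partial_z$, which has weight $2$ and limit $\mathcal{Z}_0$. For $1\le j\le d$ we get $T_j=z_{d+1}^{-1}\partial_{w_j}+\frac i2\overline{z}_j\partial_z$. With weight $1$, this gives
\[ T_j^t=e^{-itz}\left(\sqrt{1+t|w|^2}\,\partial_{w_j}+\frac{i\overline{w}_j}{2\sqrt{1+t|w|^2}}\,\partial_z\right), \]
whose limit is $\mathcal{Z}_j$. The theorem is now a case of Corollary \ref{c.quotient}.
\end{proof}

The same proof covers words that also contain $\overline{T}_1,\ldots,\overline{T}_d$, since these have weight $1$ and limits $\overline{\mathcal{Z}}_1,\ldots,\overline{\mathcal{Z}}_d$.

\begin{remark}
\label{r.chart}
The limit in Theorem \ref{t.sphere} is not defined on the hyperplane at infinity of $\mathbb{CP}^d$, and the convergence cannot be uniform up to that hyperplane. Take $\kappa=(1)$. For fixed $t$ the left side is bounded, because $p_{t,d}$ is smooth and positive on the compact sphere. Along the $y_1$-axis, the real part of the limit is $\frac12\partial_{y_1}\log h_{1,d}$. This is unbounded, because \eqref{e.gaveau} gives $h_{1,d}\le Ce^{-|w|^2/4}$.
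\end{remark}

\end{document}
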